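# Exact Rényi Entropy and Its Singularities in Coupled Photon-Fermion Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the reduced ground state of a cavity mode coupled collectively to lattice matter becomes Gaussian in the thermodynamic limit. The light-matter entanglement entropies then follow from a single response function. The matter may be interacting and gapless, in any dimension, and the coupling may be arbitrarily strong. It suffices that the mean-field matter Hamiltonian has a unique translation-invariant ground state, and the convergence holds in measure with respect to a static bias. For a Kitaev chain we determine the limit at every chemical potential. Away from the phase transitions, the Rényi entropy, Fano factor and squeezing parameter obey $S_{\rm R}=\ln{\rm FF}-2r$. At a topological transition the Gaussian description fails. The peak Fano factor grows at least linearly with the chain length, while the peak Rényi entropy saturates at exactly $\ln(e^{s_1}+e^{s_2})$, where $s_1,s_2$ are the entropies of the two phases.

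## I. Introduction

A microwave cavity offers a way to probe a topological superconductor without a transport measurement [1,2]. Méndez-Córdoba *et al.* [3] proposed that it also reveals the light-matter entanglement. For a Kitaev chain they fitted the cavity state to a Gaussian, expanded to first order in its squeezing $r$ and thermal occupation, and found $S_{\rm R}={\rm FF}-2r-1$. Their simulations suggested continuous transitions at which $S_{\rm R}$ and FF grow logarithmically with the chain length. They left open whether the Gaussian description survives at stronger coupling.

Much has been learned about such systems. Mean-field theory gives the exact energy density [4,5]. A saddle-point expansion gives the photon propagator of the random phase approximation (RPA) [6,7]. Gaussian photon states have been obtained for the Dicke model [8] and for a free-fermion ladder [9]. Entanglement with interacting matter has been studied at high cavity frequency [10] and near cavity-induced transitions [11,12]. It is also known that a cavity can make an Ising transition first order [13], through the Larkin-Pikin mechanism [14,15].

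To our knowledge, Gaussianity has not been proved for matter with general short-range interactions. The expansion of Refs. [6,7] has no remainder estimate. It involves all higher correlation functions of the matter, which are not under control in a gapless ground state. Reference [7] also derives the RPA by truncating the equations of motion, and leaves a proof of that truncation for future work. The rigorous result it points to [16] concerns mean-field dynamics in open Dicke models.

In this paper we prove that the truncation is exact at zero temperature and that the whole cavity state becomes Gaussian (Theorem 1). For the Kitaev chain we also treat the transition points, where no single Gaussian applies (Theorem 2). This extends the relation of Ref. [3] to all couplings and shows that the reported logarithmic growth of the entropy cannot persist. The proof draws on three older ideas: fluctuation operators have asymptotically scalar commutators [17], scalar commutators and positive energy force Wick's rule [18], and a Gaussian law is characterized by integration by parts [19].

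Section II introduces the model, and Sec. III its mean-field description. Section IV treats the phase diagram of the Kitaev chain. Section V presents the Gaussian limit. Section VI relates the Rényi entropy to the Fano factor and determines its peak. We conclude in Sec. VII. The proofs are in the appendices.

## II. Photon-Fermion Model

We consider

$$
H=\omega a^\dagger a+H_{\rm M}+\frac{a+a^\dagger}{\sqrt L}\,O. \tag{1}
$$

The matter consists of spins or fermions on a cube of $L$ sites in any dimension. Both $H_{\rm M}$ and $O$ are sums of translates of bounded, Hermitian, finite-range terms that are even in the fermions. We allow a static bias $f$ by writing $H_{\rm M}=H_{\rm M}^0-fO$.

Our main example is the open Kitaev chain of Refs. [2,3], with $t,\Delta>0$:

$$
\begin{aligned}
H_{\rm M}&=-\mu\sum_j\big(c_j^\dagger c_j-\tfrac12\big)+\sum_j\big(-t\,c_j^\dagger c_{j+1}+\Delta\,c_jc_{j+1}+{\rm H.c.}\big),\\
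O&=\lambda_0\sum_jc_j^\dagger c_j+\frac{\lambda_1}{2}\sum_j\big(c_j^\dagger c_{j+1}+{\rm H.c.}\big).
\end{aligned} \tag{2}
$$

*On-site coupling* means $\lambda_0>0=\lambda_1$, and then $\mu/\lambda_0$ acts as the bias. *Hopping coupling* means $\lambda_1>0=\lambda_0$.

Let $\psi$ be any lowest-energy state, either overall or within a fixed fermion-parity sector. Let $E$ be its energy and $K=H-E$, so that $K\ge0$ on the space considered. The reduced cavity state $\rho_L$ has entropies $S_\eta=(1-\eta)^{-1}\ln{\rm tr}\rho_L^\eta$. We write $S_{\rm R}$ for $\eta=2$ and $S_{\rm N}$ for the von Neumann limit $\eta\to1$. The Fano factor is ${\rm FF}={\rm Var}(a^\dagger a)/\langle a^\dagger a\rangle$. Constants $c,C>0$ do not depend on $L$.

## III. Mean-Field Approach

Let $E_L(x)$ be the ground-state energy of $H_{\rm M}+2xO$, and define

$$
U_L(x)=\omega Lx^2+E_L(x),\qquad u(x)=\lim_{L\to\infty}U_L(x)/L. \tag{3}
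$$

A product state with a coherent cavity field attains the energy $U_L(x)$. One Majorana operator flips its parity at bounded cost, so $E\le\min U_L+C$.

Set $X=(a+a^\dagger)/2\sqrt L$ and $p=i(a^\dagger-a)/\sqrt2$. Bounding the matter Hamiltonian from below at each value of $X$ gives

$$
\tfrac\omega2p^2+U_L(X)-\min U_L\le K+C. \tag{4}
$$

Thus $X$ concentrates at the global minimizers of $u$. At such a minimizer $x_*$, let $H_0=H_{\rm M}+2x_*O-E_L(x_*)$.

**Definition.** The matter is *self-averaging* at $x_*$ if, for each nested commutator $A$ of $H_{\rm M}$ and $O$, the density $\langle A\rangle/L$ has one and the same limit in all sequences of states with $\langle H_0\rangle=o(L)$.

This holds whenever $H_0$ has a unique translation-invariant ground state in infinite volume. Indeed, any limit of the spatial averages of such states is translation invariant and minimizes the energy density. No gap or decay rate of correlations is required.

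Self-averaging implies the existence of the response function (Appendix B)

$$
\chi(\nu)=\lim_{L\to\infty}\frac1L\Big\langle\phi_0\Big|O\frac{2H_0}{H_0^2+\nu^2}O\Big|\phi_0\Big\rangle,\qquad\nu>0, \tag{5}
$$

where $\phi_0$ is a ground state of $H_0$. We write $\chi(0)$ for its limit as $\nu\to0$.

## IV. Phase Diagram

For the Kitaev chain put $m=\mu/2-\lambda_0x$, $t'=t-\lambda_1x$ and $\lambda_k=\lambda_0+\lambda_1\cos k$. The quasiparticle energy is

$$
\epsilon_k=2\sqrt{(m+t'\cos k)^2+\Delta^2\sin^2k}.
$$

The chain is topological for $|m|<|t'|$ and trivial for $|m|>|t'|$. It is always self-averaging, and (Appendix D)

$$
u(x)=\omega x^2+\lambda_0x-\int_0^\pi\frac{dk}{2\pi}\epsilon_k,\qquad
\chi(\nu)=\frac{8\Delta^2}{\pi}\int_0^\pi\frac{\lambda_k^2\sin^2k\,dk}{\epsilon_k(4\epsilon_k^2+\nu^2)}. \tag{6}
$$

Differentiation gives $u''=2\omega-4\chi(0)$.

**Lemma 1.** *For on-site or hopping coupling of any strength, every local minimum of $u$ has $|m|\ne|t'|$ and $u''>0$. There are at most three local minima, and every global minimizer is negative.*

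The minimizer can therefore pass between phases only by a jump. This is the Larkin-Pikin effect discussed in Ref. [15]. What we need from the lemma is that no minimum is degenerate.

An estimate, not used in the proofs, suggests why Ref. [3] saw no jump. For on-site coupling and $t=\Delta$, Eq. (6) gives $\chi(0)\simeq(\lambda_0^2/4\pi\Delta)\ln\ell_c$ at large correlation length $\ell_c$. The curvature $u''$ then changes sign at $\ell_c\sim\exp(2\pi\omega\Delta/\lambda_0^2)$. For $\Delta=0.6\omega$ and $\lambda_0=0.49\omega$ this is several million sites.

## V. von Neumann Entropy and Gaussian States

We begin with a bound valid at every size. Let $q=\sqrt{2L}\,(X-\langle X\rangle)$, and let $\kappa_L=-L^{-1}\partial_f^2E$ be the static susceptibility of the coupled system. Since $E$ is concave, $\kappa_L$ exists for almost every $f$.

**Proposition 1.** *Wherever $\kappa_L$ exists,*

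$$
{\rm Var}\,p\le\tfrac12,\qquad(2\,{\rm Var}\,q)^2\le1+\frac{2\kappa_L}{\omega},\qquad
S_{\rm R}\le S_{\rm N}\le\frac14\ln\Big(1+\frac{2\kappa_L}{\omega}\Big)+\ln\frac e2. \tag{7}
$$

*Moreover, $\int\kappa_L\,df\le(O_{\max}-O_{\min})/L\le C$, where $O_{\max}$ and $O_{\min}$ are the extreme eigenvalues of $O$.*

The proof in Appendix A uses standard moment inequalities [20]; see also Ref. [21] for an exact bound on vacuum squeezing by molecules. The proposition shows that $\kappa_L$, and with it the entanglement, can be large only on a small set of biases.

**Theorem 1.** *Suppose that $u$ has a unique minimizer $x_*$ and that the matter is self-averaging there. Along any sequence $L\to\infty$ on which $\kappa_L$ is bounded, the following hold.*

*(i) For $\nu>0$, the propagator $\langle q\,2K(K^2+\nu^2)^{-1}q\rangle$ converges to*

$$
D(\nu)=\frac{\omega}{\nu^2+\omega^2-2\omega\chi(\nu)}. \tag{8}
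$$

*(ii) The state $\rho_L$, displaced to zero mean, converges in trace norm to the Gaussian state with diagonal covariance matrix*

$$
V_q=\frac1\pi\int_0^\infty D(\nu)\,d\nu,\qquad
V_p=\frac1{\pi\omega^2}\int_0^\infty\big[\omega-\nu^2D(\nu)\big]d\nu. \tag{9}
$$

*Its variances and all entropies $S_\eta$ with $\eta\ge1$ converge as well.*

*(iii) If $x_*\ne0$, then ${\rm FF}\to2V_q$.*

*On a bounded interval of biases, suppose only that self-averaging holds for almost every $f$. Then these limits hold in measure with respect to $f$.*

Appendices B and C contain the proof. Equation (8) is the propagator predicted in Refs. [6,7]. Exceptional biases cannot be excluded in general: the critical Dicke model at $f=0$ is self-averaging and has a unique minimizer, yet its entropy diverges [8].

## VI. Rényi Entropy and Fano Factor

Parametrize the limit state by $V_q=(N+\frac12)e^{2r}$ and $V_p=(N+\frac12)e^{-2r}$. It is a squeezed thermal state with eigenvalues $N^n/(N+1)^{n+1}$, so

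$$
S_{\rm R}=\ln(2N+1)=\tfrac12\ln(4V_qV_p). \tag{10}
$$

For $x_*\ne0$, Theorem 1 gives $2N+1={\rm FF}\,e^{-2r}$. The limiting values therefore satisfy

$$
S_{\rm R}=\ln{\rm FF}-2r \tag{11}
$$

at any coupling strength. The relation of Ref. [3] is its linearization, and overestimates $S_{\rm R}$ by ${\rm FF}-1-\ln{\rm FF}$. The same two observables fix $S_{\rm N}=(N+1)\ln(N+1)-N\ln N$. Since $V_p\le1/2$, the Fano factor alone gives $S_{\rm R}\le\frac12\ln{\rm FF}$.

For the Kitaev chain we can describe every chemical potential, including sequences that approach a transition.

**Theorem 2.** *Consider the chain (2) with on-site or hopping coupling of any strength, at chemical potentials $\mu_L\to\mu$. Let $x_1,\dots,x_J$ be the global minimizers of $u$ at $\mu$. Let $s_i$ be the finite entropy given by Eqs. (6) and (8)–(10) at $x_i$.*

*(i) If $J=1$, all limits of Theorem 1 hold along the full sequence, with no condition on $\kappa_L$. In particular, Eq. (11) holds.*

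*(ii) For any $J$, every subsequence has a further subsequence on which the distribution of $X$ tends to some $\sum_iw_i\delta_{x_i}$. Along it,*

$$
e^{-S_{\rm R}}\to\sum_iw_i^2e^{-s_i}. \tag{12}
$$

*If at least two weights are nonzero, then $\liminf{\rm FF}/L>0$.*

*(iii) Suppose that two phases meet at $\mu$, meaning that $J=2$ and each $x_i$ is a limit of unique minimizers at nearby chemical potentials. Then every pair $(w,1-w)$ of weights is realized by some choice of $\mu_L\to\mu$ and ground states. The largest limiting Rényi entropy is*

$$
S_{\rm R}^{\rm peak}=\ln\big(e^{s_1}+e^{s_2}\big). \tag{13}
$$

The proof is in Appendix E. By part (ii) and compactness, $S_{\rm R}$ is bounded uniformly in $L$ on every bounded interval of $\mu$. Logarithmic growth of $S_{\rm R}$ is therefore a finite-size transient. The peak (13) is at least $\ln2$, however weak the coupling, and it occurs within a fixed parity sector.

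For on-site coupling, Proposition 1 and Fatou's lemma also give a sum rule for the limiting Fano factor:

$$
\int({\rm FF}^2-1)\,d\mu\le\frac{2\lambda_0^2}{\omega}. \tag{14}
$$

## VII. Conclusions

We have shown that the Gaussian description of the cavity follows from self-averaging of the matter and positivity of the excitation energy. It needs neither weak coupling nor a gap, and it yields the exact relation (11) between entanglement and intracavity observables. For the Kitaev chain it fails only where phases coexist. There the Rényi entropy has a finite peak of known height, while the Fano factor diverges with the size.

Our results concern a closed cavity at zero temperature and give no rate of convergence. Photon loss and the finite-size crossover at weak coupling remain open.

## Appendix A: Finite-Size Sum Rules

Eigenvectors of $H$ are Schwartz functions of $X$, so the commutator identities used below are valid on them.

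Let $\sigma_L(dz)$ be the spectral measure of $K$ in the vector $q\psi$, with moments $m_n$. Then $m_0={\rm Var}\,q$. The identity $[H,q]=-i\omega p$ gives $\langle p\rangle=0$ and $m_2=\omega^2{\rm Var}\,p$. The double commutators $[q,[H,q]]=[p,[H,p]]=\omega$ give $m_1=\omega/2$ and $m_3=\omega^3/2$. Hence $m_2^2\le m_1m_3$ yields ${\rm Var}\,p\le1/2$.

The displacement $a\to a+\delta\sqrt L/2$ maps $H(f+\delta)$ to $H(f)+\omega L\delta X+\omega L\delta^2/4$. Test this operator on $\psi-\delta\omega\sqrt{L/2}\,(K+\varepsilon)^{-1}q\psi$. At order $\delta^2$ we obtain

$$
\partial_f^2E\le\frac{\omega L}2-\omega^2L\int\frac{d\sigma_L}{z+\varepsilon}.
$$

Letting $\varepsilon\to0$ gives

$$
2\omega m_{-1}\le1+2\kappa_L/\omega. \tag{A1}
$$

Together with $m_0^2\le m_{-1}m_1$, this is the bound on ${\rm Var}\,q$.

At fixed covariance, $S_{\rm N}$ is maximized by the Gaussian state [22]. That state has $2N+1\le2\sqrt{{\rm Var}\,q\,{\rm Var}\,p}\le(1+2\kappa_L/\omega)^{1/4}$. Its entropy is $1+\int_N^{N+1}\ln y\,dy\le1+\ln(N+\frac12)$, which completes Eq. (7).

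Finally, $-\partial_fE=\langle O\rangle$ is nondecreasing and lies between $O_{\min}$ and $O_{\max}$. This bounds $\int\kappa_L\,df$. ∎

## Appendix B: A Criterion for the Gaussian Limit

### 1. Fluctuation operators

Let the matter be self-averaging at $x_*$, and let $x_L\to x_*$. The couplings in $H_{\rm M}$ may also vary with $L$, provided they converge. From now on $q,p$ are the quadratures of $b=a-\sqrt Lx_L$, and

$$
H_0=H_{\rm M}+2x_LO-E_L(x_L),\qquad F=O/\sqrt L+\omega\sqrt Lx_L.
$$

Then

$$
H-U_L(x_L)=\omega b^\dagger b+H_0+\sqrt2\,qF. \tag{B1}
$$

Put $F_0=F$ and $F_{n+1}=[H_0,F_n]$, so that $F_n^\dagger=(-1)^nF_n$. By locality,

$$
\|F_n\|=\mathcal O(\sqrt L),\quad\|[F_m,F_n]\|=\mathcal O(1),\quad\|[F_l,[F_m,F_n]]\|=\mathcal O(L^{-1/2}).
$$

Also $\|[F,F_n]\|\le C^{n+1}n!$, because a $j$-fold commutator of local terms overlaps at most $C(j+1)$ further terms.

Call a sequence of vectors $\phi$ *cold* if $\|\phi\|$ is bounded and $\langle\phi,H_0\phi\rangle=o(L)$. Replacing the parameters by their limits changes $H_0$ by $o(L)$ and $[F_m,F_n]$ by $o(1)$. Self-averaging therefore provides numbers $c_{mn}$ such that $G=[F_m,F_n]-c_{mn}$ has vanishing expectation in all cold sequences.

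If $\phi$ is cold, so is $G\phi$. This follows from $\|[H_0,G]\|=\mathcal O(1)$ and $\|H_0\phi\|^2\le\|H_0\|\langle\phi,H_0\phi\rangle=o(L^2)$. By polarization, the matrix element of $G$ between $G\phi$ and $\phi$ tends to zero. That is,

$$
\|([F_m,F_n]-c_{mn})\phi\|\to0\quad\text{for cold }\phi. \tag{B2}
$$

Let $\tau_L$ be $2z$ times the spectral measure of $H_0$ in $F\phi_0$. Since $F_n\phi_0=H_0^nF\phi_0$, its even moments are $\int z^{2n}d\tau_L=\langle\phi_0,[F,F_{2n+1}]\phi_0\rangle$. They converge and are at most $C^{n+1}(2n)!$. Hence $\tau_L$ converges weakly to a measure $\tau$ on $[0,\infty)$ with an exponential moment, and

$$
\chi(\nu)=\int\frac{d\tau}{z^2+\nu^2},\qquad
c_{mn}=\begin{cases}(-1)^m\int z^{m+n-1}d\tau,&m+n\text{ odd},\\0,&m+n\text{ even}.\end{cases} \tag{B3}
$$

We use two standard facts about moments [23].

- A measure on a half-line whose $n$th moments are at most $C^{n+1}(2n)!$ is determined by them among measures on that half-line (Carleman).
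- Polynomials are dense in $L^2$ of a measure with an exponential moment. For such a measure on $[0,\infty)$, symmetrization shows that even polynomials are dense, and so are odd ones if there is no atom at zero.

### 2. The criterion

The next lemma also applies to approximate ground states. As before, $\sigma_L$ is the spectral measure of $K$ in $q\psi$.

**Lemma 2.** *Let $\psi$ be a sequence of normalized Schwartz vectors such that*

*(a) $\|BK\psi\|=\mathcal O(L^{-1/2})$ for each $B\in\{q,p,F_0,F_1,\dots\}$;*

*(b) $p\psi$ is bounded and $q\psi$ is cold;*

*(c) $\lim_{\varepsilon\to0}\limsup_L\sigma_L([0,\varepsilon])=0$.*

*Then conclusions (i) and (ii) of Theorem 1 hold, and $\|F\psi\|$ is bounded.*

*Step 1: linearization.* Equation (B1) gives

$$
[H,q]=-i\omega p,\quad[H,p]=i\omega q+i\sqrt2F_0,\quad[H,F_n]=F_{n+1}+\sqrt2\,[F,F_n]\,q. \tag{B4}
$$

Let $\mathcal V$ be the span of the symbols $q,p,F_0,F_1,\dots$. Define a linear map $\mathcal L$ on $\mathcal V$ by the right-hand sides of Eq. (B4), with $[F,F_n]$ replaced by $c_{0n}$. By (a), (b) and Eq. (B2), each $B\in\mathcal V$ satisfies

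$$
KB\psi=(\mathcal LB)\psi+o(1). \tag{B5}
$$

For $B^\dagger=\pm B$ we have the identity

$$
\langle B\psi,KB\psi\rangle=\tfrac12\langle[B^\dagger,[H,B]]\rangle+{\rm Re}\langle B\psi,BK\psi\rangle.
$$

The double commutator consists of bounded operators and bounded operators times $q$. The last term is bounded by (a), since $\|B\psi\|=\mathcal O(\sqrt L)$. Thus

$$
\langle B\psi,KB\psi\rangle=\mathcal O(1)\quad\text{for each }B\in\mathcal V. \tag{B6}
$$

This estimate uses only (a) and the boundedness of $q\psi$ and $p\psi$.

*Step 2: convergence of moments.* Let $\Phi_n=(\mathcal L^nq)\psi$. By Eq. (B5),

$$
\|\Phi_{n+1}\|^2\le|\langle\Phi_{n+1},K\Phi_n\rangle|+o(1)\|\Phi_{n+1}\|.
$$

Equation (B6) and the Cauchy-Schwarz inequality for $K\ge0$ show that every $\Phi_n$ is bounded. Hence so is every $K\Phi_n$.

The measures $\sigma_L$ are therefore tight. Pass to a subsequence with weak limit $\sigma$. Let $0\le g\le1$ be continuous, compactly supported and equal to one on $[0,\Lambda]$. Iterating Eq. (B5) gives $g(K)\Phi_n=g(K)K^n\Phi_0+o(1)$. Also $\|(1-g(K))\Phi_n\|\le\|K\Phi_n\|/\Lambda$. Letting $L\to\infty$ and then $\Lambda\to\infty$, we get

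$$
\langle\Phi_m,\Phi_n\rangle\to\int z^{m+n}d\sigma. \tag{B7}
$$

*Step 3: identification of $\sigma$.* Up to real combinations of $F_j$ with $j$ even and odd respectively,

$$
\mathcal L^{2n}q=\gamma_nq+\cdots,\qquad\mathcal L^{2n+1}q=-i\omega\gamma_np+\cdots,
$$

with real $\gamma_n$. The second operator is anti-Hermitian. Taking the real part of Eq. (B7) therefore gives

$$
\int z^{2n+1}d\sigma=\tfrac12[q,\mathcal L^{2n+1}q]=\tfrac\omega2\gamma_n. \tag{B8}
$$

On $\mathbb C\oplus L^2(\tau)$, define the self-adjoint, semibounded operator

$$
M(\alpha,h)=\Big(\omega^2\alpha+\sqrt{2\omega}\int h\,d\tau,\ \sqrt{2\omega}\,\alpha+z^2h\Big).
$$

The map $q\mapsto\mathsf e=(1,0)$, $F_{2j}\mapsto(0,z^{2j}/\sqrt\omega)$ intertwines $\mathcal L^2$ with $M$. Hence $\gamma_n=\langle\mathsf e,M^n\mathsf e\rangle$.

This number is a sum over the at most $2^n$ compositions of $n$. A part of size one has weight $\omega^2$, and a part of size $j+2$ has weight $2\omega\int z^{2j}d\tau$. Thus $\gamma_n\le C^n(2n)!$, and $\sigma$ has an exponential moment.

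By Carleman's theorem, $2z\,d\sigma/\omega$, written in the variable $z^2$, is the spectral measure of $M$ in $\mathsf e$. The Schur complement formula gives

$$
\int\frac{2z\,d\sigma}{z^2+\nu^2}=\omega\langle\mathsf e,(M+\nu^2)^{-1}\mathsf e\rangle=D(\nu) \tag{B9}
$$

for large $\nu$, and for all $\nu>0$ by analyticity.

By (c), $\sigma$ has no atom at zero. It is thus uniquely determined, and the full sequence converges. This proves (i). Integrating Eq. (B9) as in Eq. (9) gives

$$
\lim\langle q^2\rangle=\int d\sigma=V_q,\qquad\lim\langle p^2\rangle=\omega^{-2}\int z^2d\sigma=V_p.
$$

*Step 4: Gaussianity.* Let $W=e^{i(\xi q+\zeta p)}$ and $\varphi_L=\langle W\rangle$. Then

$$
\partial_\xi\varphi_L=\tfrac i2\langle\{q,W\}\rangle,\quad\partial_\zeta\varphi_L=\tfrac i2\langle\{p,W\}\rangle,\quad[W,p]=-\xi W,\quad[W,q]=\zeta W.
$$

Take a real odd polynomial $Y$ and put $B=Y(\mathcal L)q$. This operator is anti-Hermitian, so

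$$
\big|\langle\{q,W\}\rangle-\langle[W,B]\rangle\big|\le2\|(B-q)\psi\|\to2\|Y-1\|_{L^2(\sigma)}.
$$

The matter part of $B$ commutes with $W$. By Eq. (B8), its photon part is $-2ip\int Yd\sigma$. Hence $\frac i2\langle[W,B]\rangle=-\xi\varphi_L\int Yd\sigma$ exactly. Since $\sigma$ has no atom at zero, we may let $Y\to1$ in $L^2(\sigma)$. It follows that

$$
\partial_\xi\varphi_L+\xi V_q\varphi_L\to0
$$

uniformly on compact sets.

Next take a real even $Y$ and put $B=(i/\omega)Y(\mathcal L)q$, which is again anti-Hermitian. Now $\|(B-p)\psi\|\to\omega^{-1}\|Y-z\|_{L^2(\sigma)}$, and the photon part of $B$ is $2i\omega^{-2}q\int zYd\sigma$. Letting $Y\to z$ gives $\partial_\zeta\varphi_L+\zeta V_p\varphi_L\to0$.

Integrating from $\varphi_L(0,0)=1$, we find $\varphi_L\to\exp[-\frac12(V_q\xi^2+V_p\zeta^2)]$. States with $\langle b^\dagger b\rangle\le C$ form a trace-norm compact set on which $S_{\rm N}$ is continuous [22]. The characteristic function identifies the only possible limit in this set. The quantities ${\rm tr}\rho^\eta$ with $\eta>1$ are also continuous, which proves (ii).

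Finally, $F\psi$ is bounded because $\Phi_2=(\omega^2q+\sqrt2\,\omega F)\psi$ is. ∎

## Appendix C: Proof of Theorem 1

The functions $U_L/L$ converge locally uniformly and exceed $\omega x^2-C(1+|x|)$. So for each $\varepsilon>0$ and large $L$,

$$
U_L(x)-\min U_L\ge c_\varepsilon L(x-x_*)^2\quad\text{if }|x-x_*|\ge\varepsilon.
$$

Suppose that $\|\phi\|$ and $\langle\phi,K\phi\rangle$ are bounded. Equation (4) then gives $\|p\phi\|=\mathcal O(1)$ and $\|(X-x_*)\phi\|\to0$. In particular, $x_L=\langle\psi,X\psi\rangle$ tends to $x_*$, and we use it in Eq. (B1). That equation gives $H_0\le K+C+C\sqrt L|q|$. Every such $\phi$ therefore satisfies

$$
\langle\phi,(b^\dagger b+H_0)\phi\rangle=o(L). \tag{C1}
$$

Now let $\kappa_L$ be bounded. Condition (a) of Lemma 2 is trivial. By Appendix A, $q\psi$ and $p\psi$ have bounded norm and energy, so Eq. (C1) gives (b). Equation (A1) gives (c), because $\sigma_L([0,\varepsilon])\le\varepsilon m_{-1}$. This proves (i) and (ii).

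For (iii), write

$$
a^\dagger a=Lx_L^2+\sqrt{2L}\,x_Lq+b^\dagger b. \tag{C2}
$$

Applying Eq. (C1) to $b\psi$ gives $\|b^\dagger b\psi\|^2=o(L)$. Hence $\langle a^\dagger a\rangle/L\to x_*^2$ and ${\rm Var}(a^\dagger a)/L\to2x_*^2V_q$.

It remains to vary the bias, with $\psi$ chosen measurably. Setting $y=x-f/2$ gives $u_f(x)=u_0(y)+\omega fy+\omega f^2/4$. Two distinct minimizers produce a kink in the concave function $\min_y[u_0(y)+\omega fy]$. The minimizer is thus unique for all but countably many $f$.

Let $d_L(f)$ be the error in any one of the limits. For fixed $T$, we have shown that $d_L\mathbf 1_{\{\kappa_L\le T\}}\to0$ almost everywhere. By Proposition 1, the set $\{\kappa_L>T\}$ has measure at most $C/T$. Since $T$ is arbitrary, $d_L\to0$ in measure. ∎

## Appendix D: Phase Characterization

### 1. Energy and response

Closing the chain changes $H_{\rm M}$, $O$ and each nested commutator by a bounded operator. The ring has ground-state energy $\lambda_0xL-\frac12\sum_k\epsilon_k$. Since $\epsilon_k$ has bounded variation, we obtain $u$ as in Eq. (6), with

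$$
|U_L(x)-Lu(x)|\le C(1+|x|) \tag{D1}
$$

uniformly for bounded $\mu$.

The energy $\epsilon_k$ vanishes at no more than two momenta. An excitation energy $o(L)$ therefore implies $o(L)$ quasiparticles. On the ring, each nested commutator is a translation-invariant quadratic form with bounded coefficients. By Cauchy-Schwarz, its expectation differs from its vacuum value by $o(L)$. This proves self-averaging.

For $0<k<\pi$, the operator $O$ creates the pair $(k,-k)$ with energy $2\epsilon_k$ and squared amplitude $(2\Delta\lambda_k\sin k/\epsilon_k)^2$. This gives $\chi$ in Eq. (6). The open chain has the same $c_{mn}$, and hence the same $\chi$.

### 2. Proof of Lemma 1

The function $u$ is continuously differentiable. At a gap closing, $\chi(0)$ diverges by Fatou's lemma. Thus $u$ is strictly concave nearby and has no minimum there.

Elsewhere, the substitution $\cos k=\tanh\theta$ gives

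$$
\chi(0)=\frac{\Delta^2}{4\pi}\int_{-\infty}^\infty\frac{(\lambda_0+\lambda_1\tanh\theta)^2\,d\theta}{[(m\cosh\theta+t'\sinh\theta)^2+\Delta^2]^{3/2}}.
$$

Let $R=|m^2-t'^2|^{1/2}$. In the trivial phase the squared term in the denominator is $R^2\cosh^2(\theta+\beta)$, with $\cosh\beta=|m|/R$. In the topological phase it is $R^2\sinh^2(\theta+\beta)$, with $|\sinh\beta|=|m|/R$. After shifting $\theta$, the inverse denominator is even, decreasing in $|\theta|$ and decreasing in $R$.

For on-site coupling, $\chi(0)$ is therefore strictly decreasing in $R$. For hopping coupling, the numerator is proportional to $1-{\rm sech}^2(\theta-\beta)$. A convolution of even unimodal functions is even and unimodal, so the integral is nondecreasing in $|\beta|$. Here $m$ is fixed, so $|\beta|$ does not increase with $R$. Again $\chi(0)$ is strictly decreasing in $R$.

The gap closings divide the $x$ axis into at most three intervals. On each of them, $R$ is strictly monotone, or first increases and then decreases. Hence $u''$ has no local minimum there and is positive on at most one subinterval. By analyticity, a minimum of $u$ with $u''=0$ would be a local minimum of $u''$. So every minimum of $u$ is nondegenerate, and each interval contains at most one.

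For on-site coupling, $u'=0$ gives $x=-\lambda_0n/\omega<0$, where $n\in(0,1)$ is the fermion density. For hopping coupling, $u=\omega(t-t')^2/\lambda_1^2+e(t')$ with $e$ even and strictly concave. Comparing $t'$ with $-t'$ shows that a global minimizer has $t'\ge0$. As a function of $t'$, $u$ has negative derivative on $[0,t]$. Hence $t'>t$ and $x<0$. ∎

## Appendix E: Proof of Theorem 2

### 1. Localization in one well

By Lemma 1, each $x_i$ continues to a nondegenerate local minimizer $x_L\to x_i$ of $u$ at $\mu_L$. We use this $x_L$ in Eq. (B1). The lowest eigenvalue of $H_0+2yF$ is

$$
U_L(x_L+y/\sqrt L)-U_L(x_L)-\omega y^2.
$$

Equation (D1) and Taylor's theorem then give, for a small $\ell>0$ and some $0<c\le\omega$,

$$
H_0+2yF\ge(c-\omega)y^2-C\qquad(|y|\le3\ell\sqrt L), \tag{E1}
$$

$$
H_0+sF\ge-\tfrac12\chi(0)s^2-C-o(1)\qquad(s\text{ fixed}). \tag{E2}
$$

The constant in Eq. (E2) does not depend on $s$. Choose $\ell$ so that the intervals $I_i=[x_i-\ell,x_i+\ell]$ are disjoint. If $J=1$, Eq. (E1) holds for all $y$, and we take $I_1=\mathbb R$.

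Let $\vartheta=c/2\omega\le1/2$. Applying Eq. (E1) at $y/(1-\vartheta)$ gives

$$
\omega y^2+H_0+2yF\ge\vartheta H_0+\tfrac c2y^2-C.
$$

With $y=q/\sqrt2$, it follows that on vectors supported in $X\in I_i$,

$$
p^2+q^2+H_0\le C(K+1). \tag{E3}
$$

If $J=1$, set $g_1=1$. Otherwise let $g_i$ be a smooth cutoff, equal to one within $\ell/4$ of $x_i$ and to zero beyond $\ell/2$.

Apply Eq. (4) first to $\psi$ and then to $p\psi$, for which $\langle p\psi,Kp\psi\rangle=\omega/2$. It shows that $p\psi$ and $p^2\psi$ are bounded. It also shows that $\psi$ and $p\psi$ have norm $\mathcal O(L^{-1/2})$ in the region farther than $\ell/4$ from all the $x_i$. In particular, $\psi=\sum_ig_i(X)\psi+o(1)$.

Pass to a subsequence with $\|g_i\psi\|^2\to w_i$. For $w_i>0$, let $\psi_i=g_i\psi/\|g_i\psi\|$. We have

$$
Kg_i\psi=-\frac{i\omega}{\sqrt{2L}}\,g_i'\,p\psi-\frac{\omega}{4L}\,g_i''\psi.
$$

Thus $\|K\psi_i\|=\mathcal O(L^{-1})$ and $\|pK\psi_i\|=\mathcal O(L^{-1/2})$. On the support of $K\psi_i$, both $q$ and $F_n$ are $\mathcal O(\sqrt L)$. So $\psi_i$ satisfies condition (a) of Lemma 2.

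Equation (E3) bounds $q\psi_i$ and $p\psi_i$. Combining it with Eq. (B6) shows that $q\psi_i$ is cold, which is (b).

### 2. Absence of weight at zero energy

To prove (c), we compare the static bound (E2) with the equations of motion. Since $\int z^{-2}d\tau=\chi(0)<\infty$, for each $\delta>0$ there is a real odd polynomial $Y=\sum_nY_nz^n$ with $\int(Y-1/z)^2d\tau\le\delta^2$. Define

$$
A=\sum_nY_nF_n,\qquad Z=F-[H_0,A],\qquad\chi_Y=\int\frac Yz\,d\tau.
$$

Then $A$ is anti-Hermitian, and $|\chi_Y-\chi(0)|\le\delta\sqrt{\chi(0)}$.

Conjugate Eq. (E2) by $e^{sA}$ and expand to second order in $s$. By locality the remainder has norm $\mathcal O(L^{-1/2})$, so

$$
H_0+sZ+s^2\big([A,F]+\tfrac12[A,[A,H_0]]\big)\ge-\tfrac12\chi(0)s^2-C-o(1).
$$

By Eqs. (B2) and (B3), the bracket acts on cold vectors as the number

$$
-\chi_Y+\tfrac12\int Y^2d\tau\le\tfrac12\delta^2-\tfrac12\chi(0).
$$

The terms containing $\chi(0)$ cancel. For a vector $\phi$ with bounded norm and bounded $\langle\phi,H_0\phi\rangle$, we obtain $-s\langle\phi,Z\phi\rangle\le C(1+\delta^2s^2)+o(1)$. Take $s=\pm1/\delta$ and polarize. For any two such vectors,

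$$
|\langle\phi',Z\phi\rangle|\le C\delta+o(1), \tag{E4}
$$

with $C$ independent of $Y$.

Now let $\phi=\mathbf 1_{[0,\varepsilon]}(K)\,q\psi_i$ with $\varepsilon\le1$. Choose smooth functions $h_1,h_2$ of $X$ with $h_1^2+h_2^2=1$, where $h_1$ is supported in $I_i$ and equals one on the support of $g_i$. Since $h_1Kh_1+h_2Kh_2=K+\mathcal O(1/L)$, the vector $h_1\phi$ has bounded energy. By Eq. (E3), the estimate (E4) applies to $\langle h_1\phi,Z\psi_i\rangle=\langle\phi,Z\psi_i\rangle$, uniformly in $\varepsilon$.

Equation (B4) gives the exact identity

$$
(\omega-2[F,A])\,q=-\sqrt2\,Z-[H,B],\qquad B=ip+\sqrt2A.
$$

Take its matrix element between $\phi$ and $\psi_i$. By Eq. (B2), the left side is $(\omega-2\chi_Y)\sigma_L([0,\varepsilon])+o(1)$. By (a), the commutator term is $\langle\phi,KB\psi_i\rangle+o(1)$, and Eq. (B6) bounds $|\langle\phi,KB\psi_i\rangle|$ by $C_Y\sqrt\varepsilon$. Therefore

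$$
(\omega-2\chi_Y)\,\sigma_L([0,\varepsilon])\le C\delta+C_Y\sqrt\varepsilon+o(1).
$$

Let $L\to\infty$, then $\varepsilon\to0$, and then $\delta\to0$. Since $\omega-2\chi(0)=u''/2>0$, condition (c) follows.

### 3. Entropy and Fano factor

Lemma 2 now applies to each $\psi_i$. Equations (B6) and (E3), applied to $b\psi_i$, also bound $\|b^\dagger b\psi_i\|$. For $J=1$, Eq. (C2) and $x_1\ne0$ then complete part (i).

For part (ii), the bound on $\|F\psi_i\|$ shows that $O/L$ concentrates at $-\omega x_i$ in $\psi_i$. Up to vanishing errors, different $\psi_i$ therefore lie in orthogonal subspaces of the matter. Their cross terms drop out of the partial trace, and

$$
\rho_L=\sum_iw_i\rho_L^{(i)}+o(1)
$$

in trace norm, where $\rho_L^{(i)}$ is the cavity state of $\psi_i$. These states have disjoint supports in $X$, and their purities tend to $e^{-s_i}$. This proves Eq. (12).

By Eq. (C2), the distribution of $a^\dagger a/L$ tends to $\sum_iw_i\delta_{x_i^2}$. Its mean is bounded by Eq. (4), and the $x_i^2$ are distinct by Lemma 1. If two weights are nonzero, then ${\rm Var}(a^\dagger a)\ge cL^2$ for large $L$, so $\liminf{\rm FF}/L>0$.

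For part (iii), choose $\mu'$ and $\mu''$ near $\mu$ with unique minimizers near $x_1$ and $x_2$ respectively. At fixed $L$, consider all pairs of a chemical potential between $\mu'$ and $\mu''$ and a normalized ground state. They form a compact set that projects onto an interval with connected fibers, so the set is connected.

The probability that $X$ is closer to $x_1$ than to $x_2$ is continuous on this set. As $L\to\infty$, it tends to one at $\mu'$ and to zero at $\mu''$. It thus takes any prescribed value $w\in(0,1)$ for large $L$. Letting $\mu',\mu''\to\mu$ slowly with $L$ realizes the weights $(w,1-w)$, and the endpoints realize $w=0,1$.

Finally, the minimum of $w^2e^{-s_1}+(1-w)^2e^{-s_2}$ over $w$ is $(e^{s_1}+e^{s_2})^{-1}$. This gives Eq. (13). ∎
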